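# Gravity and all polynomial field theories by dimensionally reducing Chern-Simons

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Siegel obtained first-order Yang-Mills theory by reducing a Chern-Simons-like action on a nilpotent group. We determine which theories can be obtained this way when the reduction may include a finite orbifold projection. Every polynomial Lagrangian without a linear term can, starting from gauge group SU(2). With larger groups, any prescribed Yang-Mills symmetry can be inherited from the higher-dimensional action. If the projection does not act on the gauge group, one gets exactly the theories whose color factors are trees of structure constants. Einstein gravity in any dimension $D>2$ comes from two copies of Siegel's group, and super Yang-Mills in $D=3,4,6,10$ from an action that is supersymmetric before reduction. We also give a necessary and sufficient condition for a cubic action to need no projection.

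## Actions from cycles

We work with Chern-Simons forms on group manifolds of any dimension. Let $\mathfrak n$ be a finite-dimensional unimodular Lie superalgebra, $[d_A,d_B]=T_{AB}{}^Cd_C$, acting as left-invariant derivatives on its simply connected group $N$. Let $\mathfrak g$ be a gauge algebra with an invariant symmetric form $\langle\,,\rangle$, nondegenerate unless we say otherwise. The covariant derivatives are $\nabla_A=d_A+A_A$, where $A_A$ has the statistics of $d_A$, and

$$F_{AB}=d_AA_B-d_BA_A-T_{AB}{}^CA_C+[A_A,A_B].$$

General formulas are written for bosonic indices, with the usual signs understood for fermionic ones. Total derivatives and constants are dropped from Lagrangians.

The three-form $X=\frac12\langle A\wedge dA\rangle+\frac16\langle A\wedge[A\wedge A]\rangle$ satisfies $dX=\frac12\langle F\wedge F\rangle$. Evaluating it on a constant three-vector $\Omega=\frac16\Omega^{ABC}d_A\wedge d_B\wedge d_C$ gives an action $S[\Omega]=\int_NX(\Omega)$, with

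$$X(\Omega)=\tfrac12\Omega^{ABC}\langle A_A,d_BA_C\rangle+\tfrac16\Omega^{ABC}\langle A_A,[A_B,A_C]\rangle-\tfrac12M^{AB}\langle A_A,A_B\rangle, \tag{1}$$

$$M=M^{AB}d_A\otimes d_B=\tfrac12\Omega^{ABC}\,d_A\otimes[d_B,d_C]. \tag{2}$$

Thus a term $u\wedge v\wedge w$ in $\Omega$ contributes $u\otimes[v,w]+\text{cyclic}$ to $M$.

We require $M$ to be symmetric, which says that $\Omega$ is a cycle in Lie algebra homology. Integration by parts then gives

$$\delta S=\int\tfrac12\Omega^{ABC}\langle\delta A_A,F_{BC}\rangle. \tag{3}$$

The Bianchi identity says that the cyclic sum of $\nabla_AF_{BC}+T_{BC}{}^DF_{AD}$ vanishes. Hence $\frac12\Omega^{ABC}\nabla_AF_{BC}=-M^{AD}F_{AD}=0$, and $S$ is invariant under $\delta A_A=\nabla_A\lambda$. Following [1], we call $S$ a Chern-Simons analog.

Siegel [1] considered two-step nilpotent algebras, generalizing superspace actions such as [2]. His new example was

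$$[d_m,d_n]=d_{mn},\qquad \Omega=\tfrac12\,d_m\wedge d_n\wedge d^{mn}, \tag{4}$$

with $d_{mn}$ central and "dual" to spin. It reduces to Yang-Mills theory. (For $D=2$ this is the reduction on a circle bundle studied in [3].) He left open the extension to gravity, higher spins and supersymmetry, and proposed that the auxiliary fields of 4D N=1 and 2 super Yang-Mills are gauge fields for dimensions dual to R-symmetry.

Later work gave a Chern-Simons action for N=2 Yang-Mills in harmonic superspace [4], and used the dual spin coordinates to define curvature in T-dual gravity [5]. Other Chern-Simons formulations use different ingredients: pure spinors for maximal super Yang-Mills [6], or the five-dimensional Chern-Simons five-form for 4D gravity [7]. Closest in aim to our general results is Smolin's argument that truncations of a cubic matrix model include many gauge and gravity theories [8]. That argument is heuristic, and its truncations need not solve the full field equations. The reductions below do.

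## Reduction

Split $A=(m,i)$, with $m=1,\dots,D$, and suppose all commutators lie in the span of the $d_i$. A *plain* reduction keeps the fields that depend only on the coordinates $x^m$ of the quotient $\mathbb R^D$. Then $d_m\to\partial_m$, $d_i\to0$, and the integral over the extra coordinates is dropped.

Write $\phi_i=A_i$ and $G_{mn}=\partial_mA_n-\partial_nA_m+[A_m,A_n]$. The second index of $M$ is of type $i$ by (2), so by symmetry both are. The Lagrangian (1) becomes

$$L=L_{CS}+\tfrac12\Omega^{imn}\langle\phi_i,G_{mn}\rangle+\tfrac12\Omega^{imj}\langle\phi_i,\nabla_m\phi_j\rangle+\tfrac16\Omega^{ijk}\langle\phi_i,[\phi_j,\phi_k]\rangle-\tfrac12M^{ij}\langle\phi_i,\phi_j\rangle, \tag{5}$$

where $L_{CS}$ is the ordinary Chern-Simons form of $A_m$ contracted with $\frac16\Omega^{mnp}$. We call (5) a *cubic action* for any antisymmetric $\Omega$ and any symmetric $M^{ij}$. The problem is that in a reduction these are not independent: they are tied by (2) and the Jacobi identity.

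We also allow an orbifold projection, as in coset space reduction [9]. A finite group $\Gamma$ acts by automorphisms on $\mathfrak n$ and $\mathfrak g$. It fixes the $d_m$ and preserves both the span of the $d_i$ and the product of $\Omega$ with $\langle\,,\rangle$. We keep the invariant fields, $A_{gu}=gA_u$ for $g\in\Gamma$. The surviving gauge algebra is the fixed subalgebra $\mathfrak g^\Gamma$.

Both steps are consistent: solutions of the reduced theory solve the unreduced equations. For the first, the derivation of (3) is unchanged when $d_m\to\partial_m$ and $d_i\to0$. For the second, at an invariant configuration any variation changes the action by the same amount as its average over $\Gamma$.

We say a theory *is a reduction* if it results from these steps after eliminating auxiliary fields. By these we mean fields that their own equations determine uniquely, by finitely many substitutions, as polynomials in the other fields and their derivatives. For (4), the reduced Lagrangian is

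$$\tfrac12\langle A^{mn},G_{mn}\rangle-\tfrac14\langle A^{mn},A_{mn}\rangle\ \to\ \tfrac14\langle G^{mn},G_{mn}\rangle .$$

## Gravity

**Einstein gravity in any dimension $D>2$ is a reduction, with $\mathfrak g=so(D-1,2)$ and $\Gamma=\mathbb Z_2$.**

We take two commuting copies of Siegel's algebra, with dual indices, and pair each with the other:

$$[d_m,d_n]=d_{mn},\qquad[\tilde d^m,\tilde d^n]=\tilde d^{mn},$$

$$\Omega=\tfrac12\,d_m\wedge d_n\wedge\tilde d^{mn}+\tfrac12\,\tilde d^m\wedge\tilde d^n\wedge d_{mn}. \tag{6}$$

No spacetime metric appears. Neither term is a cycle, but their sum is, since

$$M=\tfrac12(\tilde d^{mn}\otimes d_{mn}+d_{mn}\otimes\tilde d^{mn}).$$

The gauge algebra has Lorentz generators $J_{ab}$ and generators $P_a$ with $[P_a,P_b]=J_{ab}$. We use the Killing form, normalized to $\langle J_{ab},J_{cd}\rangle=\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc}$. We reduce over everything but $d_m$, and project by

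$$\tilde d^m\to-\tilde d^m,\qquad P_a\to-P_a .$$

The surviving gauge fields for $d_m,\ \tilde d^m,\ d_{mn},\ \tilde d^{mn}$ are, respectively,

$$\omega_m=\tfrac12\omega_m{}^{ab}J_{ab},\qquad E^m=E^{ma}P_a,\qquad C_{mn},\qquad B^{mn},$$

with $C$ and $B$ in the Lorentz algebra. Let $R_{mn}$ be the curvature of $\omega$. Then (5) reads

$$\begin{aligned}L&=\tfrac12\langle B^{mn},R_{mn}\rangle+\tfrac12\langle C_{mn},[E^m,E^n]\rangle-\tfrac12\langle B^{mn},C_{mn}\rangle\\ &=\tfrac12\langle[E^m,E^n],R_{mn}\rangle-\tfrac12\langle B^{mn}-[E^m,E^n],\,C_{mn}-R_{mn}\rangle .\end{aligned}$$

Eliminating $B$ and $C$ leaves

$$L=\tfrac12E^m{}_aE^n{}_b\,R_{mn}{}^{ab}(\omega). \tag{7}$$

For invertible $E$, set $E^m{}_a=|e|^{1/2}e^m{}_a$, where $e=\det e_m{}^a$. Since $|\det E|=|e|^{D/2-1}$, this change of variables is invertible for $D>2$. It turns (7) into the Palatini Lagrangian $\frac12|e|R(e,\omega)$.

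Thus the densitized inverse vielbein is the gauge field for a dual set of spacetime coordinates, and the Riemann tensor $C=R$ is the gauge field for the coordinates dual to spin. Combining vielbein and connection in an anti de Sitter algebra goes back to [10], and $B$ is the analog of Plebański's two-form [11]. Here the vielbein enters through different coordinates from the connection, and the only invariant tensor of $\mathfrak g$ used is the Killing form.

## Supersymmetry

**Super Yang-Mills in $D=3,4,6,10$ is a plain reduction, and its supersymmetry extends to a symmetry of the unreduced action.**

In these dimensions the symmetric matrices $\gamma^m_{\alpha\beta}$ of the minimal real spinor satisfy [12]

$$\gamma^m_{(\alpha\beta}\gamma_{m\,\gamma)\delta}=0. \tag{8}$$

We normalize the Clifford algebra as $\{\gamma^m,\gamma^n\}=2\eta^{mn}$, with mostly plus signature and with upper and lower spinor indices alternating in products. We add to (4) central fermionic derivatives $w^\alpha$, the duals of supersymmetry in [13], with gauge fields $W^\alpha$. We take

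$$\Omega=\tfrac12\,d_m\wedge d_n\wedge d^{mn}+\tfrac12\gamma^m_{\alpha\beta}\,w^\alpha\wedge d_m\wedge w^\beta .$$

The new term does not contribute to $M$, so $\Omega$ is a cycle. The reduction is first-order super Yang-Mills:

$$L=\tfrac12\langle A^{mn},G_{mn}\rangle-\tfrac14\langle A^{mn},A_{mn}\rangle+\tfrac12\langle W,\gamma^m\nabla_mW\rangle. \tag{9}$$

For a constant anticommuting spinor $\epsilon$, define

$$Qd_m=\epsilon\gamma_mw,\qquad Qw=\tfrac12\,\epsilon\gamma^{mn}\,d_{mn},\qquad Qd_{mn}=0 .$$

This is the way supersymmetry acts in the algebra of [13]. It is a derivation of $\mathfrak n$, because it has central image and annihilates commutators. It is also nilpotent, so it generates a volume-preserving automorphism of $N$, with some vector field $\xi$. Pulling back the gauge field gives $\delta A_u=\xi A_u+A_{Qu}$, and changes $S[\Omega]$ by $S[Q\Omega]$.

The $w\wedge w\wedge w$ term in $Q\Omega$ vanishes by (8). The other terms are

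$$Q\Omega=-\,d^{mn}\wedge d_n\wedge\epsilon\gamma_mw+\tfrac12\,d_{mn}\wedge d_p\wedge\epsilon\gamma^{mn}\gamma^pw .$$

Using $\gamma^{mn}\gamma^p=\gamma^{mnp}+\gamma^m\eta^{np}-\gamma^n\eta^{mp}$, the terms with a single $\gamma$ cancel:

$$Q\Omega=\tfrac12\,d_{mn}\wedge d_p\wedge\psi^{mnp},\qquad\psi^{mnp}=\epsilon\gamma^{mnp}w .$$

Now evaluate $dX=\frac12\langle F\wedge F\rangle$ on $d_m\wedge d_n\wedge d_p\wedge\psi^{mnp}$. Since $\psi$ is central, this gives, up to total derivatives,

$$-3X(d_{mn}\wedge d_p\wedge\psi^{mnp})=3\langle F(d_m,d_n),F(d_p,\psi^{mnp})\rangle .$$

So $S[Q\Omega]=-\frac12\int\langle F(d_m,d_n),F(d_p,\psi^{mnp})\rangle$. By (3), varying $A^{mn}$ alone gives $\frac12\int\langle\delta A^{mn},F(d_m,d_n)\rangle$, which can cancel this. The unreduced action is therefore invariant under

$$\begin{aligned}\delta A_m&=\xi A_m+\epsilon\gamma_mW,\\ \delta W&=\xi W+\tfrac12\epsilon\gamma^{mn}A_{mn},\\ \delta A^{mn}&=\xi A^{mn}+\epsilon\gamma^{mnp}F(d_p,w).\end{aligned} \tag{10}$$

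The automorphism does not move $x^m$, so $\xi$ drops out on reduction, while $F(d_p,w)\to\nabla_pW$. This leaves the usual supersymmetry of (9).

The usual auxiliary fields come from applying Siegel's construction to R-symmetry. We add a commuting copy of (4) with Euclidean indices $I=1,\dots,n$:

$$[d_I,d_J]=d_{IJ},\qquad\Omega_R=\tfrac12\,d_I\wedge d_J\wedge d_{IJ}.$$

We reduce over all its directions and project by $d_I\to-d_I$. This removes $A_I$ and adds $-\frac14\langle A_{IJ},A_{IJ}\rangle$ to (9).

For $D=4$ and $n=2$, the result is the off-shell N=1 action, with its auxiliary field in the adjoint of $SO(2)$. For $D=6$ and $n=3$, reducing two more coordinates gives the off-shell N=2 action, with auxiliary fields in the adjoint of $SO(3)$. This realizes the proposal of [1]. We show below that it cannot be done without a projection.

## Adjoint theories

Consider a gauge field and finitely many adjoint matter fields, of any spin and statistics. A *color tree* is a term $\langle U,V\rangle$, where $U$ and $V$ are built from $G_{mn}$ and the matter fields by covariant derivatives and commutators.

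**A Lagrangian written for arbitrary $\mathfrak g$ is a reduction with $\Gamma$ acting trivially on $\mathfrak g$ if and only if it is a finite sum of color trees with constant coefficients, plus a term $L_{CS}$. One can always take $\mathfrak n$ two-step nilpotent and $\Gamma=\mathbb Z_2$.**

For necessity, such a projection only sets some linear combinations of the $\phi_i$ to zero, leaving an action of the form (5). Its field equations involve only covariant derivatives and commutators, so substituting them produces only color trees.

For sufficiency, we first make the action cubic by the standard use of multipliers (see, e.g., [14]). All the $U$'s and $V$'s can be built in finitely many steps $\ell=1,2,\dots$, each producing

$$f_\ell=G_{mn},\qquad\nabla_mv,\qquad\text{or}\qquad[v,v'].$$

Here $v,v'$ are matter fields or results of earlier steps, and no indices are contracted. We introduce a field $u_\ell$ for the result of each step, and use it in place of $f_\ell$ in later steps. The sum of trees becomes a quadratic form $L_2$, without derivatives, in the matter fields and the $u_\ell$. Set

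$$L'=L_{CS}+L_2+\sum_\ell\langle\lambda_\ell,f_\ell-u_\ell\rangle. \tag{11}$$

The $\lambda$ equations determine the $u_\ell$ in increasing order of $\ell$. The equation for $u_\ell$ gives $\lambda_\ell$ in terms of later $\lambda$'s and the other fields, so these are determined in decreasing order. All the new fields are thus auxiliary, and eliminating them returns the original Lagrangian.

Now (11) is a cubic action, with some three-vector $\Omega_0$ and some mass matrix $\mu^{ij}$. It remains to realize an arbitrary such pair. We introduce $d_m$, one $d_i$ for each field $\phi_i$, a copy $d_i'$ of each $d_i$, and one bosonic $d_*$. The only nonzero commutators are

$$[d_*,d_i']=d_i, \tag{12}$$

and we take

$$\Omega=\Omega_0+\mu^{ij}\,d_i\wedge d_*\wedge d_j' . \tag{13}$$

The Jacobi identity holds because all commutators are central. The term $\Omega_0$ contains only the mutually commuting $d_m$ and $d_i$, so it does not contribute to $M$. The second term gives $M=\mu^{ij}d_i\otimes d_j$, which is symmetric. So $\Omega$ is a cycle.

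The reflection

$$d_*\to-d_*,\qquad d_i'\to-d_i' \tag{14}$$

preserves (12) and (13), and removes $A_*$ and $A_i'$. What remains of (5) is exactly (11). This completes the proof.

No basis was chosen in this construction. If the original coefficients are Lorentz invariant, the Lorentz group acts on $\mathfrak n$ by automorphisms that preserve $\Omega$.

The class includes masses, Yukawa couplings, commutator potentials, and higher-derivative terms such as $\langle G_m{}^n,[G_n{}^p,G_p{}^m]\rangle$. For abelian $\mathfrak g$ it includes every free local action, and so free fields of any spin. It excludes the Born-Infeld $G^4$ term, which survives for abelian $\mathfrak g$, whereas a tree with three or more factors does not.

Trees are known to label the third homology of free nilpotent algebras [15]. That does not settle the present question, because the mass matrix depends on the cycle and not only on its class.

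## Plain reduction

We next ask how much can be done with no projection.

**Every cubic action is given by a plain reduction on the branch of solutions through the vacuum.** In particular, plain reductions give all color-tree theories in perturbation theory.

Choose a basis in which $\mu$ is an invertible block plus zeros. (For $D>2$ this can be done covariantly, by complete reducibility of Lorentz representations.) Extend each $d_i$ in the invertible block to a triplet $d_{Ii}$, with $d_{3i}=d_i$. In place of (12) and (13) take

$$[\tau_I,\tau_J]=\epsilon_{IJK}\tau_K,\qquad[\tau_I,d_{Ji}]=\epsilon_{IJK}d_{Ki},$$

$$\Omega=\Omega_0+\tau_1\wedge\tau_2\wedge\tau_3+\tfrac14\mu^{ij}\epsilon_{IJK}\,d_{Ii}\wedge\tau_J\wedge d_{Kj}.$$

From (2), $M=\tau_I\otimes\tau_I+\mu^{ij}d_{Ii}\otimes d_{Ij}$, which is symmetric.

Let $\chi$ denote the gauge fields for $\tau_I$, $d_{1i}$ and $d_{2i}$. The reduced Lagrangian is the given one plus terms at least quadratic in $\chi$. These terms have no derivatives, and the mass matrix of $\chi$ is invertible. Hence $\chi=0$ solves the $\chi$ equations for all values of the other fields. By the implicit function theorem it is the only solution near zero field, which proves the claim.

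There can be other branches. To state when a cubic action is obtained exactly, we regard it as a formula valid for all gauge superalgebras. We allow $\mathfrak n$ to have further directions whose gauge fields do not appear in the action.

**A cubic action is itself a plain reduction if and only if, for some finite-dimensional gauge superalgebra, it has a constant solution in which the $\phi_i$ are linearly independent.**

Suppose it is a plain reduction. Choose $\mathfrak g=\mathfrak n\ltimes\mathfrak n^*$, with the natural pairing as invariant form. The constant field $A_A=d_A\in\mathfrak g$ has $F_{AB}=0$. It is a solution by (3), and its components are independent.

Conversely, let $\hat A_A=(\hat A_m,\hat\phi_i)$ be such a solution, in an algebra $\hat{\mathfrak g}$. For constant fields the equations of (5) are

$$\tfrac12\Omega^{ABC}[\hat A_B,\hat A_C]=M^{AB}\hat A_B . \tag{15}$$

Take $\mathfrak n=\mathbb R^D\oplus\hat{\mathfrak g}$, with central generators $p_m$ for $\mathbb R^D$. It is unimodular, since $\hat{\mathfrak g}$ has a nondegenerate invariant form. Set $d_m=p_m+\hat A_m$ and $d_i=\hat\phi_i$, and complete these to a basis with elements of $\hat{\mathfrak g}$. Then (15) says that (2) reproduces the given symmetric $M$. So $\Omega$ is a cycle, and it reduces to the given action for every gauge algebra.

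The extra geometry is therefore a constant solution of the theory it produces. (For Yang-Mills such solutions are the representations of the Yang-Mills algebra [16].)

The first half of the proof also shows that no nonzero combination of the $\phi_i$ can vanish on all solutions for all gauge algebras. The usual auxiliary fields of pure N=1 and 2 super Yang-Mills do vanish in this way. They therefore cannot be gauge fields in any plain reduction that gives these theories for arbitrary $\mathfrak g$, whatever other auxiliary fields are added. The projection we used for R-symmetry cannot be avoided.

## Arbitrary theories

When $\Gamma$ acts on the gauge algebra, the restriction to trees disappears.

**A Lagrangian for finitely many real bosonic and fermionic fields is a reduction if and only if it is a polynomial in the fields and their derivatives, with constant coefficients and no linear term. One can always take $\mathfrak g=su(2)$, $\mathfrak n$ two-step nilpotent, and $\Gamma$ the product of the tetrahedral group with $\mathbb Z_2$.**

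For necessity, (5) is polynomial and has zero field as a solution. Both properties survive projection and the elimination of auxiliary fields.

For sufficiency, we repeat (11) with steps $f_\ell=\partial_mv$ or $vv'$. Each monomial has at least two factors, so it is a product of two fields of the enlarged set. The result has the form

$$L'=k^{imj}\varphi_i\partial_m\varphi_j+c^{ijk}\varphi_i\varphi_j\varphi_k+b^{ij}\varphi_i\varphi_j . \tag{16}$$

Replace each $\varphi_i$ by a triplet $\phi_{Ii}$ of $su(2)$-valued fields, and form the cubic action

$$\tfrac13k^{imj}\langle\phi_{Ii},\nabla_m\phi_{Ij}\rangle+\tfrac16c^{ijk}\epsilon_{IJK}\langle\phi_{Ii},[\phi_{Jj},\phi_{Kk}]\rangle+\tfrac13b^{ij}\langle\phi_{Ii},\phi_{Ij}\rangle. \tag{17}$$

Our generators satisfy $[\sigma_I,\sigma_J]=\epsilon_{IJK}\sigma_K$ and $\langle\sigma_I,\sigma_J\rangle=\delta_{IJ}$. We realize (17) by (12)–(14).

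Now let the tetrahedral group in $SO(3)$ rotate both $su(2)$ and the triplet index of $d_{Ii}$ and $d'_{Ii}$. This preserves the algebra, $\Omega$ and $\langle\,,\rangle$. Its three-dimensional representation is absolutely irreducible, so the invariant fields are

$$A_m=0,\qquad\phi_{Ii}=\varphi_i\,\sigma_I .$$

Substituting these into (17) gives (16), as required.

Here none of the SU(2) survives, and any gauge symmetry of the final theory appears only after reduction. We can instead make Yang-Mills symmetries descend from the Chern-Simons symmetry. As in three dimensions, a non-simple gauge algebra can have several invariant forms $\langle\,,\rangle_\nu$, possibly degenerate. We give each its own cycle $\Omega_\nu$ and add the actions. The proofs of gauge invariance and consistency are unchanged.

**Let $\mathfrak h$ be any finite-dimensional Lie algebra. Consider an $\mathfrak h$-invariant polynomial, with no linear term, in its field strength, matter fields in finite-dimensional representations, and their covariant derivatives. Every such Lagrangian is a reduction of a sum of Chern-Simons analogs for one finite-dimensional $\mathfrak g$, with $\mathfrak g^\Gamma=\mathfrak h$. Here $\mathfrak n$ is two-step nilpotent and $\Gamma$ is generated by commuting reflections.**

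We again use (11), now with steps $f_\ell=G_{mn}$, $\nabla_mv$, $v\otimes v'$ or $v$, and multipliers in the dual representations. The last kind of step makes a copy, which lets us assume that no multiplet occurs twice in any term.

Label the matter multiplets of the result by $r$. Multiplet $r$ consists of fields $\phi_i$ with values in a representation $R_r$ of $\mathfrak h$, where $i$ carries the spacetime indices and statistics. The Lagrangian is a sum of terms $\nu$. Each is a constant spacetime tensor times an $\mathfrak h$-invariant multilinear form $c_\nu$, of one of the following types. To each we attach a Lie algebra $\mathfrak l_\nu$ and a summand $Z_\nu$ of it:

| term | $\mathfrak l_\nu$ | $Z_\nu$ |
|---|---|---|
| $c_\nu(\phi_r,G_{mn})$ | $\mathfrak h$ | $\mathfrak h$ |
| $c_\nu(\phi_r,\phi_s)$ or $c_\nu(\phi_r,\nabla_m\phi_s)$ | $\mathfrak h\ltimes R_s$ | $R_s$ |
| $c_\nu(\phi_r,\phi_s,\phi_t)$ | $\mathfrak h\ltimes(R_s\oplus R_t\oplus R_s\otimes R_t)$ | $R_s\otimes R_t$ |

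Apart from those involving $\mathfrak h$, the only bracket is $[v,v']=v\otimes v'$ for $v\in R_s$ and $v'\in R_t$ in the last row. Let $\mathfrak g_\nu=\mathfrak l_\nu\ltimes\mathfrak l_\nu^*$, with its natural invariant form $\langle\,,\rangle_\nu$.

The form $c_\nu$ defines an $\mathfrak h$-equivariant map $R_r\to Z_\nu^*\subset\mathfrak g_\nu$. We map $\mathfrak h$, $R_s$ and $R_t$ into $\mathfrak g_\nu$ by inclusion, and all other $R$'s to zero. By construction, the terms in the table become

$$\langle\phi_r,G_{mn}\rangle_\nu,\qquad\langle\phi_r,\phi_s\rangle_\nu,\qquad\langle\phi_r,\nabla_m\phi_s\rangle_\nu,\qquad\langle\phi_r,[\phi_s,\phi_t]\rangle_\nu . \tag{18}$$

Next we grade these algebras. Give $\mathfrak h$ degree $0$ and $R_r$ degree $e_r$, where the $e_r$ are independent unit vectors. Let $q_\nu$ be the sum of the $e$'s of the multiplets in term $\nu$. To the dual of a piece of $\mathfrak l_\nu$ of degree $q$ assign degree $q_\nu-q$. The brackets and the maps above preserve degree, and $\langle\,,\rangle_\nu$ pairs degrees that add to $q_\nu$. Every degree that occurs is a sum of distinct $e$'s, and only $\mathfrak h$ has degree $0$.

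Let $\mathfrak g$ be the subalgebra of

$$\Big(\mathfrak h\ltimes\bigoplus_rR_r\Big)\oplus\bigoplus_\nu\mathfrak g_\nu$$

generated by the diagonal images of $\mathfrak h$ and the $R_r$. It is finite-dimensional and graded, and each $\langle\,,\rangle_\nu$ pulls back to an invariant form on it. Its degree $0$ part is $\mathfrak h$. By equivariance of the maps, its degree $e_r$ part is exactly $R_r$.

Each term (18) is a cubic action for its own form, so (13) gives it a cycle $\Omega_\nu$ on the common algebra (12). To the reflection (14) we add one reflection for each $r$. It changes the signs of the $d_i$ and $d_i'$ of multiplet $r$, and of the elements of $\mathfrak g$ whose degree contains $e_r$. Both $\Omega_\nu$ and $\langle\,,\rangle_\nu$ are odd under it if multiplet $r$ occurs in term $\nu$, and both are even otherwise. So their product is invariant.

Because degrees are sums of distinct $e$'s, the signs determine the degree. The invariant fields are therefore exactly $A_m\in\mathfrak h$ and $\phi_i\in R_r$, with $A_*=A_i'=0$. The reduced action is the sum of the terms (18), which proves the statement.

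An example is the Standard Model coupled to Einstein-Cartan gravity, with $\mathfrak h=so(3,1)\oplus su(3)\oplus su(2)\oplus u(1)$. Introduce the usual first-order fields $\chi^{ab}$ for the Yang-Mills fields and $\pi^a$ for the Higgs field $H$. The derivative terms are then multiples of

$$\epsilon_{abcd}e^ae^bR^{cd},\quad\epsilon_{abcd}e^ae^b\,\chi^{cd}\!\cdot G,\quad\epsilon_{abcd}e^ae^be^c\,\bar\psi\gamma^d\nabla\psi,\quad\epsilon_{abcd}e^ae^be^c\,\pi^d\!\cdot\nabla H .$$

The remaining terms, including a cosmological constant, are $\det e$ times polynomials in $\chi,\pi,H,\psi$. All terms are polynomial and at least quadratic. Lovelock gravity and first-order 4D N=1 supergravity are covered in the same way.

## Conclusions

Siegel's reduction is not special to Yang-Mills theory. A reflection that acts only on the extra dimensions gives exactly the color-tree theories, and projections that also act on the gauge group give every polynomial theory without a linear term. Gravity and super Yang-Mills need only small extensions of the original geometry. In both, the field strengths of the reduced theory appear as gauge fields for central directions.

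These results concern classical local actions. We have not treated large gauge transformations or the spectrum of the unreduced theories. The higher-dimensional action depends on the theory one wants, and the general constructions use many more dimensions than the explicit examples.

In the gravitational case, local Lorentz invariance is inherited, but general coordinate invariance appears only after reduction. It would be interesting to find an unreduced action that has it too. Another open question is which color-tree theories admit some cubic form that passes our test for a plain reduction.
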